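\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Azimuthal and spin asymmetries in $e^+e^-\to h_1h_2X$ up to twist-4 for hadrons of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the production of two back-to-back hadrons in $e^+e^-$ annihilation in the QCD parton model through order $1/Q^2$. The result holds for arbitrary hadron spins $j_1$ and $j_2$, for photon and $Z^0$ exchange, and at finite $N_c$. It contains all tree-level quark-gluon, two-gluon and four-quark terms, and expresses each of the $9(2j_1+1)^2(2j_2+1)^2$ structure functions through three-dimensional fragmentation functions (FFs). For $e^+e^-\to V\pi X$, previously known up to twist-3, it gives the twist-4 corrections to the 27 leading twist structure functions and the first contributions to 18 others. The structure functions of a longitudinal boson need only the FFs of the quark-quark correlator, and they determine the polar angle dependence of the vector meson spin alignment.
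\end{abstract}

\maketitle

\section{Introduction}

Two-hadron production in $e^+e^-$ annihilation gives access to both chiral-even and chiral-odd transverse momentum dependent (TMD) fragmentation functions (FFs). Boer, Jakob and Mulders obtained the tree-level cross section through order $1/Q$ for spins up to $1/2$~\cite{BJM}. Chen, Yang, Wei and Liang treated $e^+e^-\to V\pi X$, with $V$ a vector meson~\cite{Chen,CYWL}. They found 81 structure functions and calculated them up to twist-3. At leading twist there are also complete studies of two spin-$1/2$ hadrons~\cite{PSM,DMZ} and of one spin-$3/2$ hadron~\cite{Zhao}.

Twist-3 accuracy leaves out two basic effects. The cross section for a longitudinal boson starts at order $1/Q^2$. So does the Cahn-type $\cos2\varphi$ asymmetry~\cite{Cahn}, which is a background to the Collins asymmetry~\cite{Collins}.

Several results exist at this order. Yang, Chen and Liang calculated $e^+e^-\to h\bar qX$ up to twist-4~\cite{YCL}. There the recoiling jet is an on-shell antiquark, so chiral-odd terms and products of higher twist correlators from the two jets are absent. Balitsky obtained the $1/Q^2$ terms of the unpolarized Drell-Yan tensor at leading order in $N_c$~\cite{Bal}. The part containing only leading twist functions was carried over to semi-inclusive deep inelastic scattering in Ref.~\cite{BP}. Kinematic power corrections, which also involve only twist-2 functions, are summed in Ref.~\cite{PV}. Two-jet operators of this order have been classified and matched in soft-collinear effective theory~\cite{Feige,Beneke}.

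Here we derive the complete tree-level cross section for $e^+e^-\to h_1h_2X$ through order $1/Q^2$. Both jets fragment, both spins are arbitrary, and we make neither a large-$N_c$ nor a Wandzura-Wilczek approximation. To our knowledge this has not been done before even for two pions. We sum the tree diagrams by solving the classical field equations, a method due to Balitsky and Tarasov~\cite{BT}. Working with fields of definite chirality and keeping the hadron spin indices open makes the calculation short. The main result is Eqs.~(\ref{WTT})--(\ref{W00}).

As in Refs.~\cite{BJM,Chen,CYWL}, ``parton model'' means that the hard subgraph is taken at tree level and that the two jets fragment independently. Quarks are massless. All correlators are understood with a regulator for ultraviolet and endpoint singularities. We do not claim factorization beyond this approximation, which is an open question at order $1/Q^2$~\cite{Diehl}.

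\section{TMD FFs for arbitrary spin}\label{sec:FF}

We write $v^\pm=v^0\pm v^3$ and $v_h=v^x+ihv^y$ with $h=\pm$. The right- and left-handed Weyl spinors of a quark are $(\xi_+,\eta_+)^T$ and $(-\eta_-,\xi_-)^T$. In formulas with a single chirality $h$ we drop this label and put $v_R\equiv v_h$, $v_L\equiv v_{-h}$. Let $P^\mu=k^\mu+\mathcal A^\mu$, where $k^\mu=i\partial^\mu$ and $\mathcal A=\mathcal A^ct^c$ includes the coupling $g_s$. For either chirality, the Dirac equation and the current are
\begin{gather}
P^-\xi=P_L\eta,\qquad P^+\eta=P_R\xi,\label{Dirac}\\
j^+=2\xi^\dagger\xi,\qquad j^-=2\eta^\dagger\eta,\qquad j_L=2\eta^\dagger\xi,\qquad j_R=2\xi^\dagger\eta.\label{cur}
\end{gather}
Operators will stand in matrix elements $\langle0|\cdots|X\rangle$, where $k^\mu$ acting on any field gives the momentum that the field absorbs. Note that $(k^\mu\xi)^\dagger=-k^\mu\xi^\dagger$.

Hadron 1 moves along $+z$ and hadron 2 along $-z$. The fields of jet 1 are $(\xi,\eta)=(a,b)$ and $\mathcal A=A$, with $A^+=0$. Those of jet 2 are $(\eta^\dagger,\xi^\dagger)=(\bar a,\bar b)$ and $\mathcal A=B$, with $B^-=0$. We fix these gauges so that the gauge links equal unity. In another gauge the same symbols denote fields dressed with the links. The fields $a,\bar a$ are the good components and $b,\bar b$ the bad ones~\cite{KS}. Equation~(\ref{Dirac}) gives
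\begin{equation}
\beta\equiv k^+b=(k_R+A_R)a,\qquad
\bar\beta\equiv k^-\bar b=k_R\bar a+\bar\beta',\qquad
\bar\beta'\equiv-\bar aB_R.\label{eom}
\end{equation}

Consider a hadron of momentum $p$, mass $M$ and spin $j$ in jet 1, and let $d=2j+1$. For operators $O,O'$ in a color representation of dimension $N$ we define the $d\times d$ matrices
\begin{align}
\Xi[O,O']_{mm'}(k)&=\frac1N\sum_{X,\,\rm color}\delta^4(k-p-p_X)\langle0|O|p,m';X\rangle\langle p,m;X|O'^\dagger|0\rangle,\nonumber\\
\langle OO'^\dagger\rangle(z,k_\perp)&=\frac1{2z}\int dk^-\,\Xi[O,O'](k),\qquad z=p^+/k^+.\label{corr}
\end{align}
For jet 2 the plus and minus components are interchanged. Both spins are quantized along $+z$.

Suppose that $O$ absorbs angular momentum $\mu$ about the $z$ axis. Then $\mu=h/2$ for $a_h$ and $\bar a_h$, and each transverse index $R$ or $L$ adds $-h$ or $+h$. Rotating $X$ by an angle $\phi$ multiplies $\langle0|O|p,m';X\rangle$ by $e^{-i(\mu-m')\phi}$. Therefore
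\begin{equation}
\langle OO'^\dagger\rangle=\frac1d\sum_{\ell=0}^{2j}\sum_{\nu=-\ell}^{\ell}\tau_{\ell\nu}\,e^{-i(\mu-\mu'+\nu)\phi}\,f^{OO'}_{\ell\nu}(z,k_\perp^2).\label{multi}
\end{equation}
Here $\phi$ is the azimuth of $k_\perp$, and the matrices $(\tau_{\ell\nu})_{mm'}=\sqrt{2\ell+1}\,\langle jm';\ell\nu|jm\rangle$ obey $\Tr\tau^\dagger_{\ell\nu}\tau_{\ell'\nu'}=d\,\delta_{\ell\ell'}\delta_{\nu\nu'}$. The coefficients $f_{\ell\nu}$ are the TMD FFs. For $j=1$, the values $(\ell,|\nu|)=(0,0)$, $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$, $(2,2)$ correspond to the labels $U,L,T,LL,LT,TT$.

The quark-quark correlator consists of three blocks, of twist 2, 3 and 4,
\begin{equation}
\Phi_2^{hh'}=\langle a_ha_{h'}^\dagger\rangle,\qquad
\Phi_3^{hh'}=\langle\beta_ha_{h'}^\dagger\rangle,\qquad
\Phi_4^{hh'}=\langle\beta_h\beta_{h'}^\dagger\rangle,
\end{equation}
together with $(\Phi_3^\dagger)^{hh'}=\langle a_h\beta^\dagger_{h'}\rangle$. The reflection $y\to-y$ acts on the fields as $(\xi_h,\eta_h)\to h(\xi_{-h},\eta_{-h})$. On the hadron it acts, up to a phase, as $Y=e^{-i\pi\Sigma_y}$, where $\vec\Sigma$ is the spin operator. Hence
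\begin{equation}
\Phi_n^{-h,-h'}(k_x,k_y)=hh'\,Y\Phi_n^{hh'}(k_x,-k_y)Y^\dagger.\label{refl}
\end{equation}

To count the FFs, set $k_y=0$. Only $\Phi_n^{++}$ and $\Phi_n^{+-}$ are independent, and for $n=3$ they are unconstrained. For $n=2,4$ the first is Hermitian and the second obeys $(\Phi^{+-})^\dagger=-Y\Phi^{+-}Y^\dagger$. This leaves $2d^2$, $4d^2$ and $2d^2$ real functions of twist 2, 3 and 4. We recover $18+36+18=72$ for spin 1~\cite{CYWL} and the twist-2 counting of Ref.~\cite{Zhao}.

For the spin-summed part, Eqs.~(\ref{multi}) and (\ref{refl}) allow
\begin{align}
\Tr\Phi_2^{hh}&=D_1,&
\Tr\Phi_2^{h,-h}&=ih\frac{k_{-h}}{M}H_1^\perp,\nonumber\\
\Tr\Phi_3^{hh}&=\frac{k_h}{z}(D^\perp+iG^\perp),&
\Tr\Phi_3^{h,-h}&=h\frac Mz(E+iH),\nonumber\\
\Tr\Phi_4^{hh}&=\frac{2M^2}{z^2}D_3,&
\Tr\Phi_4^{h,-h}&=ih\frac{2Mk_h}{z^2}H_3^\perp.\label{dict}
\end{align}
These are the eight unpolarized FFs of Ref.~\cite{Chen}, up to signs and normalization. Our $D_1$ is a number density in $z$ and $zk_\perp$. For spin 1, inserting $3\Sigma_z^2-2$ in the traces defines the corresponding $LL$ functions.

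Jet 2 has blocks $\bar\Phi_n$ of the same form. A prime will indicate that $\bar\beta$ is replaced by $\bar\beta'=\bar\beta-k_R\bar a$, so the primed blocks are linear combinations of the unprimed ones. With $r^2=\vec k_\perp^2/M^2$,
\begin{align}
\bar D^{\perp\prime}&=\bar D^\perp-z\bar D_1,&
\bar D_3'&=\bar D_3-zr^2\bar D^\perp+\tfrac12z^2r^2\bar D_1,\nonumber\\
\bar H'&=\bar H-zr^2\bar H_1^\perp,&
\bar H_3^{\perp\prime}&=\bar H_3^\perp-z\bar H+\tfrac12z^2r^2\bar H_1^\perp,
\end{align}
while $\bar G^\perp$ and $\bar E$ are unchanged.

At twist-4 we also need the color triplet operators
\begin{align}
O_0&=k^+k^-a,&\bar O_0&=k^+k^-\bar a,\nonumber\\
O_1&=\hat A_Ra,&\bar O_1&=-\bar a\hat B_R,\nonumber\\
O_2&=\hat A_La,&\bar O_2&=-\bar a\hat B_L,\nonumber\\
O_3&=A_R\hat a,&\bar O_3&=-\hat{\bar a}B_R,\nonumber\\
O_4&=\hat A_L\hat a,&\bar O_4&=-\hat{\bar a}\hat B_L,\nonumber\\
O_5&=A_R\hat\beta,&\bar O_5&=-\hat{\bar\beta}B_R,\nonumber\\
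O_6&=[A_RA_L-(k_LA_R)]^{\wedge}\,a,&\bar O_6&=\bar a\,[B_LB_R+(k_LB_R)]^{\wedge}.\label{ops}
\end{align}
A hat divides a field, or a bracket, by the fraction of the large jet momentum that it carries. Only the correlators $\langle O_ia^\dagger\rangle$ and $\langle\bar O_i\bar a^\dagger\rangle$ will occur. They depend on $z$ and $k_\perp$ alone and are decomposed by Eq.~(\ref{multi}).

\section{Kinematic analysis of $e^+e^-\to h_1h_2X$}

\subsection{Hadronic tensor and cross section}

For an electron of chirality $\sigma=\pm$, the complex conjugate of the production amplitude contains the current
\begin{equation}
J^\mu=\sum_{f,h}g_h^fj_{fh}^\mu,\qquad
g_h^f=-e_f+\frac{w_\sigma^ew_h^f\,Q^2}{Q^2-M_Z^2-iM_Z\Gamma_Z},\qquad
w_h^f=\frac{I_3^f\delta_{h,-}-e_f\sin^2\theta_W}{\sin\theta_W\cos\theta_W}.
\end{equation}
We use the angles of the helicity Gottfried-Jackson frame of Ref.~\cite{Chen}. In the center of mass system, $\theta$ is the angle between the electron and $\vec p_1$, and $\varphi$ is the azimuth of $\vec p_2$ about $\vec p_1$, measured from the lepton-hadron plane. We take $z$ along $\vec p_1$ and $x$ along $\vec p_{2T}$, so that the electron has azimuth $-\varphi$. In this frame we define
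\begin{gather}
T_\pm=\tfrac12(J^x\mp iJ^y),\qquad T_0=-\tfrac12J^z,\\
(W_{\lambda\lambda'})_{mm'}=\sum_X\delta^4(q-p_1-p_2-p_X)\langle0|T_\lambda|m';X\rangle\langle m;X|T_{\lambda'}^\dagger|0\rangle,\label{Wdef}
\end{gather}
where $m=(m_1,m_2)$. Each $W_{\lambda\lambda'}=W_{\lambda'\lambda}^\dagger$ is a matrix in the spin space of the pair.

Let $\vec e_\theta$ and $\vec e_\phi$ be the polar and azimuthal unit vectors of the electron direction. Up to a phase, the conjugate lepton current is $Q(\vec e_\theta-i\sigma\vec e_\phi)$, and
\begin{equation}
(\vec e_\theta-i\sigma\vec e_\phi)\cdot\vec J=(\cos\theta+\sigma)e^{-i\varphi}T_++(\cos\theta-\sigma)e^{i\varphi}T_-+2\sin\theta\,T_0.
\end{equation}
Squaring this gives the cross section for unpolarized beams as a spin matrix,
\begin{align}
\frac{E_1E_2\,d\sigma}{d^3p_1d^3p_2}=\frac{\alpha^2}{8Q^4}\Big[&(1+\cos^2\theta)F_1+\sin^2\theta\,F_2+\cos\theta\,F_3\nonumber\\
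&+\cos\varphi\,(\sin\theta\,F_1^{\cos\varphi}+\sin2\theta\,F_2^{\cos\varphi})
+\sin\varphi\,(\sin\theta\,F_1^{\sin\varphi}+\sin2\theta\,F_2^{\sin\varphi})\nonumber\\
&+\sin^2\theta\,(\cos2\varphi\,F^{\cos2\varphi}+\sin2\varphi\,F^{\sin2\varphi})\Big].\label{CS}
\end{align}
The nine $F$'s are Hermitian matrices, given by
\begin{align}
F_1&=\sum_\sigma(W_{++}+W_{--}),&
F_1^{\cos\varphi}+iF_1^{\sin\varphi}&=4\sum_\sigma\sigma(W_{+0}-W_{0-}),\nonumber\\
F_2&=4\sum_\sigma W_{00},&
F_2^{\cos\varphi}+iF_2^{\sin\varphi}&=2\sum_\sigma(W_{+0}+W_{0-}),\nonumber\\
F_3&=2\sum_\sigma\sigma(W_{++}-W_{--}),&
F^{\cos2\varphi}+iF^{\sin2\varphi}&=-2\sum_\sigma W_{+-}.\label{FW}
\end{align}
Longitudinal beam polarization only changes the weights of the two values of $\sigma$.

Each matrix has $n=d_1^2d_2^2$ real components, so there are $9n$ structure functions. For $V\pi$ these are the 81 functions of Refs.~\cite{Chen,CYWL}. Modulations such as $\sin(\varphi_S-\varphi)$ appear when the spin axes are rotated back to the lepton-hadron plane.

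For photon exchange the cross section is invariant under $\sigma\to-\sigma$, $\varphi\to-\varphi$ and conjugation by $Y=Y_1\otimes Y_2$. Including their factors of $\sigma$, five of the angular functions are even and four are odd. The numbers of even and odd Hermitian matrices differ by $|\Tr Y|^2$, which is 1 if both spins are integers and 0 otherwise. Thus $(9n+|\Tr Y|^2)/2$ functions survive. This gives 41 for $V\pi$, the number of parity-even tensors in Ref.~\cite{Chen}.

\subsection{Asymmetries and polarizations in terms of structure functions}

We write $F_U=\Tr F$ and, for $j_1=1$, $F_{LL}=\Tr[(3\Sigma_{1z}^2-2)F]$. With $F_t=(1+\cos^2\theta)F_1+\sin^2\theta\,F_2+\cos\theta\,F_3$, the $\varphi$-averaged spin density matrix and the $\cos2\varphi$ asymmetry are
\begin{equation}
\rho=\frac{F_t}{F_{tU}},\qquad\langle\cos2\varphi\rangle_U=\frac{\sin^2\theta\,F_U^{\cos2\varphi}}{2F_{tU}}.\label{rho}
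\end{equation}
The other asymmetries follow from Eq.~(\ref{CS}) in the same way. The Schwarz inequality for $T_0$ and $T_++T_-$ gives, as in lepton pair production~\cite{LT},
\begin{equation}
F_{2U}\,\big(F_{1U}-F_U^{\cos2\varphi}\big)\ge\big(F_{2U}^{\cos\varphi}\big)^2.\label{pos}
\end{equation}
A nonzero $F_{2U}^{\cos\varphi}$ at twist-3 therefore requires a nonzero $F_{2U}$ at twist-4.

The parton model calculation uses the frame of Sec.~\ref{sec:FF}, in which the hadrons are collinear. There we choose $q^+=q^-=\tilde Q\equiv(Q^2+q_T^2)^{1/2}$, $\vec q_\perp=-q_T\vec e_x$, $z_1=p_1^+/q^+$ and $z_2=p_2^-/q^-$. The light-front boost $v_\perp\to v_\perp-q_\perp v^-/q^-$, followed by a boost along $z$, brings $q$ to rest and preserves the plus direction. That direction differs from $\vec p_1$ only by an angle of order $M_1^2q_T/Q^3$. Since $q\cdot J=0$, we have to our accuracy
\begin{equation}
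T_0=\frac{Q}{2q^-}J^-,\qquad T_\lambda=\frac12J_{-\lambda}+\frac{q_T}{Q}T_0\quad(\lambda=\pm).\label{frame}
\end{equation}

Two conversions matter at twist-4. The energy fractions are $2p_i\cdot q/Q^2=(z_i\tilde Q^2+M_i^2/z_i)/Q^2$. Also, we keep the spin axes of the collinear frame, whereas the center of mass helicity axis of $h_1$ is the direction of $-\vec q$ in the $h_1$ rest frame. To refer the spin to that axis one replaces
\begin{equation}
F\to e^{i\omega\Sigma_{1y}}Fe^{-i\omega\Sigma_{1y}},\qquad\tan\omega=\frac{2z_1M_1q_T}{z_1^2\tilde Q^2-M_1^2}.\label{wig}
\end{equation}

\section{Parton model results up to twist-4}

\subsection{The current in terms of the jet fields}

Let $\epsilon\sim q_T/Q\sim M_i/Q$. In units of $Q$ the usual collinear power counting is
\begin{equation}
a,\ \bar a,\ A_\perp,\ B_\perp,\ k_\perp\sim\epsilon,\qquad b,\ \bar b,\ A^-,\ B^+,\ k_1^-,\ k_2^+\sim\epsilon^2,
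\end{equation}
where $k_1$ and $k_2$ are the jet momenta. The leading current $\bar aa$ is of order $\epsilon^2$, so we need all terms through $\epsilon^4$ that contain fields of both jets.

The sum of tree diagrams is the current evaluated on the solution of Eq.~(\ref{Dirac}) and of
\begin{equation}
[P_\mu,[P^\mu,P^\nu]]=g_s^2t^cj^{c\nu},\label{YM}
\end{equation}
where $j^c$ is the color current of all quarks. We write
\begin{equation}
\xi=a+\bar b^\dagger+\delta\xi,\qquad\eta=\bar a^\dagger+b+\delta\eta,\qquad\mathcal A=A+B+C.
\end{equation}
The fields of each jet solve the equations by themselves. Every term in $\delta\xi$, $\delta\eta$ and $C$ contains fields of both jets. On such terms both $k^+$ and $k^-$ are large, so the equations can be solved by iteration.

The field $C$ is needed only at order $\epsilon^2$. At this order the mixed part of Eq.~(\ref{YM}) with $\nu=+$ is $\frac12k^+(k^-C^+-k^+C^-)+k^+[B^i,A^i]=0$, and $\nu=-$ gives the same condition. For transverse $\nu$ the gluon self-interactions start at order $\epsilon^3$. Hence
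\begin{align}
k^-C^+-k^+C^-&=[A_R,B_L]+[A_L,B_R],\label{Cpm}\\
k^+k^-C_{-\lambda}&=2g_s^2t^c\sum_f\big(\bar a_\lambda t^ca_\lambda+a_{-\lambda}^\dagger t^c\bar a_{-\lambda}^\dagger\big).\label{Cperp}
\end{align}
Through order $\epsilon^3$, the mixed part of Eq.~(\ref{Dirac}) reads
\begin{align}
k^-\delta\xi&=(A_L+C_L)\bar a^\dagger+B_Lb+(k_L+A_L+B_L)\delta\eta-C^-a,\nonumber\\
k^+\delta\eta&=(B_R+C_R)a+A_R\bar b^\dagger+(k_R+A_R+B_R)\delta\xi-C^+\bar a^\dagger.\label{mix}
\end{align}
Its solution at order $\epsilon^2$ is
\begin{equation}
Q\,\delta\xi=A_L\widehat{\bar a^\dagger},\qquad Q\,\delta\eta=B_R\hat a,\qquad
Q\,\delta\xi^\dagger=-\hat{\bar a}A_R,\qquad Q\,\delta\eta^\dagger=-\widehat{a^\dagger}B_L.\label{low}
\end{equation}
Inserting this on the right of Eq.~(\ref{mix}) gives the order $\epsilon^3$.

Terms of the current interfere only if they give each jet the same flavor and color quantum numbers. At orders $\epsilon,\epsilon^2,\epsilon^3$, the number of jet-1 fermion fields is odd, even, odd in $\xi$, and even, odd, even in $\eta$. It is therefore even in $J_\perp$ at order $\epsilon^3$ and in $J^-$ at order $\epsilon^4$, and neither of these interferes with $\bar aa$. Four kinds of contribution remain. For the triplet terms we take jet 1 to carry the quantum numbers of a quark. The antiquark case follows by using charge conjugate fields, with $g_h^{\bar f}=-g_{-h}^f$.

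\emph{(i) Longitudinal current at order $\epsilon^3$.} Equations~(\ref{eom}) and (\ref{low}) give
\begin{equation}
\eta^\dagger\eta=\bar a(b+\delta\eta)=\mathcal Z/Q,\qquad\mathcal Z=\bar a\beta-\bar\beta'a.\label{Z}
\end{equation}
Likewise $Q\,\xi^\dagger\xi=\bar\beta a-\bar aA_Ra$. The sum is $Q(\xi^\dagger\xi+\eta^\dagger\eta)=q_R\,\bar aa$, as current conservation requires.

\emph{(ii) Transverse current at order $\epsilon^3$.} Here $\eta^\dagger\xi=\bar a\,\delta\xi+\delta\eta^\dagger a$, and $\xi^\dagger\eta$ is its adjoint. Each jet is a color octet. Summing over chiralities and flavors, we find that $J_{-\lambda}/2$ contains
\begin{equation}
\Omega_\lambda=B^c_{-\lambda}N^c_\lambda(0)+\bar N^c_\lambda(0)A^c_{-\lambda},
\end{equation}
where
\begin{align}
N^c_\lambda(x)&=\frac1Q\sum_{f}\Big[g^f_{-\lambda}\frac{a^\dagger_{-\lambda}t^ca_{-\lambda}}{x+x_q}-g^f_\lambda\frac{a^\dagger_\lambda t^ca_\lambda}{x+x_{\bar q}}\Big],\nonumber\\
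\bar N^c_\lambda(x)&=\frac1Q\sum_{f}\Big[g^f_\lambda\frac{\bar a_\lambda t^c\bar a^\dagger_\lambda}{x+x_q}-g^f_{-\lambda}\frac{\bar a_{-\lambda}t^c\bar a^\dagger_{-\lambda}}{x+x_{\bar q}}\Big].
\end{align}
The fraction $x_q$ belongs to $a$ or $\bar a^\dagger$, and $x_{\bar q}$ to $a^\dagger$ or $\bar a$.

\emph{(iii) Four-quark terms at order $\epsilon^4$.} The field $C_\perp$ enters Eq.~(\ref{mix}) only through $A_L+C_L$ and $B_R+C_R$. Its contribution is thus $\Omega_\lambda$ with the gluon field replaced by Eq.~(\ref{Cperp}). The denominators now also include the large momentum that $C$ carries along the quark pair. The result is $(\bar a_\lambda O_{7\lambda}+\bar O_{7\lambda}a_\lambda)/Q^2$, with
\begin{equation}
O_{7\lambda}=2g_s^2\,(t^c\hat a_\lambda)N^c_\lambda(x),\qquad
\bar O_{7\lambda}=2g_s^2\,\bar N^c_\lambda(x)(\hat{\bar a}_\lambda t^c),
\end{equation}
where $x$ is the fraction carried by the hatted field.

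\emph{(iv) Remaining transverse terms at order $\epsilon^4$.} We evaluate $\xi^\dagger\eta=(\bar b+\delta\xi^\dagger)(b+\delta\eta)$ with Eq.~(\ref{low}), and $\eta^\dagger\xi=\bar a\,\delta\xi+\delta\eta^\dagger a$ with the $\epsilon^3$ part of Eq.~(\ref{mix}). This gives
\begin{align}
Q^2\xi^\dagger\eta={}&\bar\beta\beta+\hat{\bar\beta}B_Ra-\bar aA_R\hat\beta-\hat{\bar a}A_RB_R\hat a,\label{rawV}\\
Q^2\eta^\dagger\xi={}&\bar a[B_LB_R+(k_LB_R)]^\wedge a+k_{1L}\,\bar a\hat B_Ra+\bar a\hat B_L\beta+\bar aA_L\hat B_R\hat a\nonumber\\
&+\bar a[A_RA_L-(k_LA_R)]^\wedge a-k_{2L}\,\bar a\hat A_Ra-\bar\beta\hat A_La+\hat{\bar a}\hat A_RB_La\nonumber\\
&+\bar a\big([\hat A_R,\hat B_L]+[\hat A_L,\hat B_R]\big)a.\label{rawU}
\end{align}
The last line is $Q^2\bar a(C^+/k^+-C^-/k^-)a$. It involves only the combination fixed by Eq.~(\ref{Cpm}), so it does not depend on the gauge chosen for $C$.

These terms are needed only in interference with $\bar aa$, which projects each jet on a color triplet. The projection is $A^ca\to t^c(Aa)/C_F$ and $\bar aB^c\to(\bar aB)t^c/C_F$. It leaves $\bar aBAa$ unchanged, while
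\begin{equation}
\bar aABa\to\kappa\,(\bar aB)(Aa),\qquad\kappa=\frac{t^dt^ct^dt^c}{C_F^2}=-\frac1{N_c^2-1}.
\end{equation}
We also have $\hat A_La+A_L\hat a=\hat A_L\hat a$, because the two fractions add up to one. Equations~(\ref{rawV}) and (\ref{rawU}) then become, respectively,
\begin{align}
\mathcal V={}&\bar\beta\beta-\bar O_5a-\bar aO_5+\kappa\,\bar O_3O_3,\label{V}\\
\mathcal U={}&(\bar O_6-k_{1L}\bar O_1)a+\bar a(O_6-k_{2L}O_1)+\bar O_2(O_1-\beta)+(\bar O_1-\bar\beta)O_2\nonumber\\
&-\kappa\,(\bar O_4O_1+\bar O_1O_4).\label{U}
\end{align}

Collecting (i)--(iv) in Eq.~(\ref{frame}), we obtain all the terms that contribute to the cross section through order $1/Q^2$:
\begin{gather}
T_0=\frac1Q\sum_hg_h\mathcal Z_h,\qquad T_\lambda=g_\lambda\bar a_\lambda a_\lambda+\Omega_\lambda+\frac{\Theta_\lambda}{Q^2},\label{T}\\
\Theta_\lambda=g_\lambda\,\mathcal U_\lambda+g_{-\lambda}\mathcal V_{-\lambda}+q_T\sum_hg_h\mathcal Z_h+\bar a_\lambda O_{7\lambda}+\bar O_{7\lambda}a_\lambda.
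\end{gather}

\subsection{Structure functions in terms of TMD FFs}

Every term in Eq.~(\ref{T}) is a product $\bar OO$ of one operator from each jet. A pair of such terms contributes to Eq.~(\ref{Wdef}) the amount
\begin{equation}
\frac N2\int d^2k_{1\perp}dk_1^-dk_2^+\;\Xi[O,O'](k_1)\otimes\Xi[\bar O,\bar O'](k_2),\label{exact}
\end{equation}
where $k_1^+=q^+-k_2^+$, $k_2^-=q^--k_1^-$ and $k_{2\perp}=q_\perp-k_{1\perp}$. If we neglect the small shifts of $k_1^+$ and $k_2^-$, this equals
\begin{align}
(\bar OO\,|\,\bar O'O')&\equiv\C\big[\langle OO'^\dagger\rangle\otimes\langle\bar O\bar O'^\dagger\rangle\big],\nonumber\\
\C[\cdots]&\equiv2Nz_1z_2\int d^2k_{1\perp}d^2k_{2\perp}\,\delta^2(k_{1\perp}+k_{2\perp}-q_\perp)[\cdots].
\end{align}
We extend the bracket $(\cdot|\cdot)$ linearly in its first argument and antilinearly in its second.

The shifts are of relative order $\epsilon^2$, so they matter only in the leading term. We expand Eq.~(\ref{exact}) to first order in them, using $-\partial/\partial q^+=(z_1/q^+)\,\partial/\partial z_1$ and the factor $2z$ in Eq.~(\ref{corr}). This adds $K^{\lambda\lambda'}/Q^2$ to $(\bar a_\lambda a_\lambda|\bar a_{\lambda'}a_{\lambda'})$, where
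\begin{equation}
K^{\lambda\lambda'}=\C\Big[\frac{\partial(z_1\Phi_2^{\lambda\lambda'})}{\partial z_1}\otimes\langle\bar O_{0\lambda}\bar a^\dagger_{\lambda'}\rangle+\langle O_{0\lambda}a^\dagger_{\lambda'}\rangle\otimes\frac{\partial(z_2\bar\Phi_2^{\lambda\lambda'})}{\partial z_2}\Big]
\end{equation}
and the derivatives are taken at fixed $k_{i\perp}$.

We thus arrive at the main result. For $\lambda,\lambda'=\pm$, and up to terms of order $1/Q^3$,
\begin{align}
W_{\lambda\lambda'}={}&g_\lambda g^*_{\lambda'}\,\C\big[\Phi_2^{\lambda\lambda'}\otimes\bar\Phi_2^{\lambda\lambda'}\big]+(\Omega_\lambda|\Omega_{\lambda'})\nonumber\\
&+\frac1{Q^2}\Big\{g_\lambda g^*_{\lambda'}K^{\lambda\lambda'}+g^*_{\lambda'}(\Theta_\lambda|\bar a_{\lambda'}a_{\lambda'})+g_\lambda(\bar a_\lambda a_\lambda|\Theta_{\lambda'})\Big\},\label{WTT}\\
W_{0\lambda}={}&\frac1Q\sum_hg_hg^*_\lambda\,\C\big[\Phi_3\otimes\bar\Phi_2-\Phi_2\otimes\bar\Phi_3'\big]^{h\lambda},\label{W0T}\\
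W_{00}={}&\frac1{Q^2}\sum_{h,h'}g_hg^*_{h'}\,\C\big[\Phi_4\otimes\bar\Phi_2+\Phi_2\otimes\bar\Phi_4'-\Phi_3\otimes\bar\Phi_3'^\dagger-\Phi_3^\dagger\otimes\bar\Phi_3'\big]^{hh'}.\label{W00}
\end{align}
Indices on a square bracket apply to both factors of each product. The triplet terms are summed over the quark and antiquark flavors of jet 1. The octet term $(\Omega_\lambda|\Omega_{\lambda'})$ is counted once and is of order $1/Q^2$.

Individual structure functions follow from Eq.~(\ref{FW}) by one rule. Inserting Eq.~(\ref{multi}) gives
\begin{equation}
\Tr\big[(\tau_{\ell_1\nu_1}\otimes\tau_{\ell_2\nu_2})^\dagger(\bar OO|\bar O'O')\big]
=\C\big[\cos(n_1\phi_1+n_2\phi_2)\,f^{OO'}_{\ell_1\nu_1}f^{\bar O\bar O'}_{\ell_2\nu_2}\big],\label{rule}
\end{equation}
with $n_1=\mu-\mu'+\nu_1$ and $n_2=\bar\mu-\bar\mu'+\nu_2$. Explicit factors of $k_{i\perp}$ count as part of the operator of jet $i$. The sine term drops out because the integration measure is even under $\phi_{1,2}\to-\phi_{1,2}$.

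Equations~(\ref{W0T}) and (\ref{W00}) show that five of the nine matrices in Eq.~(\ref{CS}) are determined by the quark-quark correlators alone. This holds for any spins and any $N_c$. The four matrices that multiply $\cos\varphi$ or $\sin\varphi$ receive no twist-4 term.

For pure $Z^0$ exchange $g_+g_-^*$ is real. Equation~(\ref{refl}) then gives $W_{+-}^\dagger=YW_{+-}Y^\dagger$ at leading twist, which leaves $n$ of the $2n$ real components of $W_{+-}$. Together with $F_1$ and $F_3$ there are $3n$ leading twist functions, and $4n$ more appear at twist-3. The remaining $2n$ start at twist-4. They are the components of $F_2$ and the other half of $W_{+-}$. For $V\pi$ these numbers are 27, 36 and 18, and the first agrees with Ref.~\cite{Chen}.

\subsection{Comparison with an exact amplitude}

We test the expansion on the state $qgg'\bar q$, with $qg$ in jet 1, $g'\bar q$ in jet 2, and gluons of equal helicity. Take $h=+$ and units $k_1^+=k_2^-=1$. The quark and gluon fractions are $x,y$ in jet 1 and $\bar x,\bar y$ in jet 2. Define $\zeta=p_R/p^+$ and $u=\sqrt{p^+}(1,\zeta)^T$ for partons in jet 1, and $\bar\zeta=p_R/p^-$ and $u=\sqrt{p^-}(\bar\zeta^*,1)^T$ for partons in jet 2. Let $\Delta=\zeta_g-\zeta_q$, $\bar\Delta=\bar\zeta_{g'}-\bar\zeta_{\bar q}$ and $\langle ij\rangle=u_i^1u_j^2-u_i^2u_j^1$.

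The exact tree amplitude is known~\cite{BG}. After the triplet projection it is
\begin{equation}
\begin{pmatrix}\xi^\dagger\xi&\eta^\dagger\xi\\ \xi^\dagger\eta&\eta^\dagger\eta\end{pmatrix}
\propto u_q\sum_i\langle qi\rangle u_i^\dagger\left[\frac1{\langle qg\rangle\langle gg'\rangle\langle g'\bar q\rangle}+\frac\kappa{\langle qg'\rangle\langle g'g\rangle\langle g\bar q\rangle}\right].\label{MHV}
\end{equation}
The gluon polarizations are $A_R=1$, $A_L=0$, $A^-=\zeta_g^*$ and $B_L=1$, $B_R=0$, $B^+=\bar\zeta_{g'}$. Solving Eq.~(\ref{Dirac}) within each jet gives $a=-\sqrt x/(y\Delta)$ and $\bar a=1/(\sqrt{\bar x}\,\bar y\bar\Delta^*)$. Their product is the leading term of Eq.~(\ref{MHV}) up to a constant, and the expansion of that equation reads
\begin{align}
\eta^\dagger\eta&=\zeta_q\,\bar aa,\qquad\xi^\dagger\eta=\zeta_q(y\Delta+k_{2R})\,\bar aa,\nonumber\\
\eta^\dagger\xi&=\big(1+y\Delta\zeta_g^*-\zeta_qk_{2L}+\zeta_g\bar\zeta^*_{g'}-\kappa\Delta\bar\Delta^*\big)\bar aa.\label{MHVexp}
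\end{align}

On the same state, Eqs.~(\ref{eom}) and (\ref{ops}) give
\begin{gather}
\beta=\zeta_qa,\qquad O_1=-\Delta a,\qquad O_5=-y\Delta\zeta_qa,\qquad O_6=y\Delta\zeta_g^*a,\nonumber\\
\bar\beta=k_{2R}\bar a,\qquad\bar O_2=-\bar x\bar\Delta^*\bar a,\qquad\bar O_4=-\bar\Delta^*\bar a,
\end{gather}
while $O_{2,4}$ and $\bar O_{1,3,5,6}$ vanish. Since $\bar\zeta^*_{g'}=k_{2L}+\bar x\bar\Delta^*$, Eqs.~(\ref{Z}), (\ref{V}) and (\ref{U}) reproduce all three entries of Eq.~(\ref{MHVexp}). This includes the three-gluon vertex contribution and the term proportional to $\kappa$. The test is not sensitive to $\bar O_3O_3$, $O_7$, $\Omega$ or the two-gluon part of $O_6$.

\subsection{Azimuthal asymmetries and hadron polarizations}

We now write out the spin-summed functions of most direct interest. Let
\begin{equation}
c_1=\sum_\sigma(|g_+|^2+|g_-|^2),\qquad c_2=2\sum_\sigma\mathrm{Re}(g_+g_-^*),\qquad c_3=\sum_\sigma(|g_+|^2-|g_-|^2).
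\end{equation}
At leading twist, Eqs.~(\ref{dict}) and (\ref{WTT}) give the known results
\begin{equation}
F_{1U}=c_1\C[D_1\bar D_1],\qquad F_U^{\cos2\varphi}=c_2\,\C\Big[\frac{k_{1x}k_{2x}-k_{1y}k_{2y}}{M_1M_2}H_1^\perp\bar H_1^\perp\Big].\label{LT}
\end{equation}
At twist-3, Eq.~(\ref{W0T}) gives
\begin{align}
Q\,\Tr W_{0\lambda}={}&|g_\lambda|^2\,\C\Big[\frac{k_{1x}}{z_1}(D^\perp+iG^\perp)\bar D_1-\frac{k_{2x}}{z_2}D_1(\bar D^{\perp\prime}+i\bar G^\perp)\Big]\nonumber\\
&+ig_{-\lambda}g_\lambda^*\,\C\Big[\frac{M_1k_{2x}}{z_1M_2}(E+iH)\bar H_1^\perp-\frac{M_2k_{1x}}{z_2M_1}H_1^\perp(\bar E+i\bar H')\Big].
\end{align}
These are the eight convolutions found in $\langle\cos\varphi\rangle_U$ and $\langle\sin\varphi\rangle_U$ in Ref.~\cite{Chen}.

At twist-4 we insert Eq.~(\ref{dict}) in Eq.~(\ref{W00}). Terms proportional to $\vec k_{1\perp}\times\vec k_{2\perp}$ integrate to zero, and we find
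\begin{align}
F_{2U}={}&\frac{8c_1}{Q^2}\,\C\Big[\frac{M_1^2}{z_1^2}D_3\bar D_1+\frac{M_2^2}{z_2^2}D_1\bar D_3'-\frac{\vec k_{1\perp}\cdot\vec k_{2\perp}}{z_1z_2}\big(D^\perp\bar D^{\perp\prime}+G^\perp\bar G^\perp\big)\Big]\nonumber\\
&+\frac{8c_2}{Q^2}\,\C\Big[\frac{M_1M_2}{z_1z_2}\big(E\bar E+H\bar H'\big)-\vec k_{1\perp}\cdot\vec k_{2\perp}\Big(\frac{M_1H_3^\perp\bar H_1^\perp}{z_1^2M_2}+\frac{M_2H_1^\perp\bar H_3^{\perp\prime}}{z_2^2M_1}\Big)\Big].\label{F2U}
\end{align}
All eight unpolarized FFs of each hadron appear. If jet 2 is replaced by an on-shell antiquark, as in Ref.~\cite{YCL}, only the first of the eight terms survives. For a vector meson, $F_{2LL}$ is Eq.~(\ref{F2U}) with the subscript $LL$ on every unbarred function. The other components of $F_2$ follow from Eq.~(\ref{rule}).

The chiral-even triplet part of $W_{+-}$ comes from $\mathcal V+q_T\mathcal Z$. Using $q_T=-k_{1R}-k_{2R}$ we have
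\begin{equation}
\mathcal V+q_T\mathcal Z=\bar\beta'\beta-\bar a(k_{1R}\beta+O_5)+\big[(k_{1R}+k_{2R})\bar\beta'-\bar O_5\big]a+\kappa\,\bar O_3O_3.
\end{equation}
For equal chiralities, define complex FFs by $\Tr\langle O_3a^\dagger\rangle=k_Rf^{(3)}$ and $\Tr\langle O_5a^\dagger\rangle=k_R^2f^{(5)}$, and likewise for jet 2. Put $f=(D^\perp+iG^\perp)/z_1$ and $\bar f'=(\bar D^{\perp\prime}+i\bar G^\perp)/z_2$. By reflection symmetry these functions are the same for $h=\pm$. This part then adds
\begin{gather}
\delta F_U^{\cos2\varphi}=\frac{2c_1}{Q^2}\,\mathrm{Re}\,I,\qquad\delta F_U^{\sin2\varphi}=-\frac{2c_3}{Q^2}\,\mathrm{Im}\,I,\nonumber\\
I=\C\Big[k_{1R}^2\big(f+f^{(5)}\big)\bar D_1+k_{2R}^2D_1\big(\bar f^{(5)}-\bar f'\big)-k_{1R}k_{2R}\big\{(f+D_1)\bar f'+\kappa f^{(3)}\bar f^{(3)}\big\}\Big].\label{I}
\end{gather}
Dropping the gluon fields leaves $I=\C[(k_{1x}^2-k_{1y}^2)D_1\bar D_1]$, which is the Cahn term. The other terms of Eq.~(\ref{I}) are of the same order in $1/Q$. Together with the octet term they complete the chiral-even background to the Collins asymmetry. The imaginary part gives a parity violating $\sin2\varphi$ asymmetry, which vanishes through twist-3 for pure $Z^0$ exchange.

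\section{Energy and angular dependence of hadron polarizations}

For unpolarized beams and $Q\ll M_Z$ we have $F_3=0$. Up to twist-3, Eq.~(\ref{rho}) then gives $\rho=F_1/F_{1U}$, so the polarizations and spin correlations relative to the hadron-hadron plane do not depend on $\theta$. At twist-4,
\begin{equation}
\rho(\theta)-\rho(0)=\frac{\sin^2\theta}{1+\cos^2\theta}\,\frac{F_2F_{1U}-F_1F_{2U}}{F_{1U}^2},\label{drho}
\end{equation}
where $F_1$ may be taken at leading twist. The operators $O_0,\dots,O_7$, the octet term and the rotation (\ref{wig}) all cancel in this difference. It therefore measures quark-quark FFs only.

For a vector meson the spin alignment is $\rho_{00}=\frac13(1-F_{tLL}/F_{tU})$, and Eq.~(\ref{drho}) gives
\begin{equation}
\rho_{00}(\theta)-\rho_{00}(0)=\frac{\sin^2\theta}{1+\cos^2\theta}\,\frac{F_{1LL}F_{2U}-F_{2LL}F_{1U}}{3F_{1U}^2}.
\end{equation}
The right side is fixed by Eqs.~(\ref{LT}) and (\ref{F2U}) and their $LL$ counterparts. At fixed $z_1$, $z_2$ and $q_T$ it falls as $1/Q^2$ in the parton model, whereas the leading twist spin alignment depends only weakly on energy~\cite{Chen}. Comparing the $\theta$ dependence at BES and Belle energies would thus test the twist-4 term.

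\section{Summary}

We have obtained all $9(2j_1+1)^2(2j_2+1)^2$ structure functions of $e^+e^-\to h_1h_2X$ through twist-4 in the parton model, for arbitrary spins and finite $N_c$. The longitudinal and longitudinal-transverse functions involve only the quark-quark correlators. The transverse functions also involve the operators $O_0,\dots,O_7$ and a color octet term. For $V\pi$ production, this supplies the 18 structure functions that vanish through twist-3 for $Z^0$ exchange and the first power corrections to the 27 leading ones. Hard loops, soft exchange between the jets and the renormalization of the twist-4 correlators lie outside this calculation.

\end{document}
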